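\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\e}{\epsilon}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Reff}{R_{\rm eff}}
\newcommand{\Rfr}{R_{\rm fr}}
\newcommand{\Eres}{\mathcal E_{\rm res}}
\newcommand{\Epw}{\mathcal E_{\rm pw}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sph}{\mathbb S^{d-1}}

\begin{document}
\title[The optimal error exponent for PML truncation]{The optimal error exponent for perfectly-matched-layer truncation at high frequency}
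\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best exponential rate, in the frequency, at which a radial perfectly matched layer (PML) approximates black-box Helmholtz scattering problems in dimension $d\geq2$. The rate is an explicit function of the complex radius $Z$ at which the layer is truncated and of the exponential growth rate $\Lambda$ of the cutoff resolvent. It is attained by a penetrable ball. Our condition on the layer is also best possible, and every positive scaling angle satisfies it once $|Z|$ is large. For each individual real scatterer with $0<\Lambda<\infty$, including Dirichlet and Neumann obstacles, the worst-case error has exponent $\Lambda-2\Im Z$ for volume sources and $\Lambda/2-2\Im Z$ for plane waves, up to $O(1/|Z|)$. These results sharpen those of Galkowski, Lafontaine and Spence, and they cover piecewise linear scalings.
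\end{abstract}
\maketitle

\section{Introduction}
\subsection{Context and earlier work}

A perfectly matched layer (PML) \cite{Be} reduces a Helmholtz scattering problem to a bounded domain. The coordinates are made complex outside the region of interest, and a Dirichlet condition is imposed further out. Exponential convergence at a fixed frequency $k$ is classical \cite{LS,HSZ,CL,BP}.

Galkowski, Lafontaine and Spence \cite[Theorems 1.3 and 1.5]{GLS} proved the first $k$-explicit exponential bound in the presence of a scatterer. Suppose that the cutoff resolvent grows at most like $e^{k\Lambda+o(k)}$, and that a $C^3$ radial scaling of angle $\theta$ starts at radius $R_1$ and is truncated beyond radius $R_\tr$. They bound the error, for any $\eta>0$, by
\begin{equation}\label{e:GLS}
C\exp\Big(-k\Big((2-\eta)\int_{R_1}^{R_\tr}\Phi_\theta\,dr-2\Lambda\Big)\Big),\qquad\text{provided that}\quad\int_{R_1}^{R_\tr}\Phi_\theta\,dr>\Lambda .
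\end{equation}
Here $\Phi_\theta(r)$, recalled in Lemma \ref{l:rates}, is the slowest local rate of decay in the layer. They note that the factor $2-\eta$ is nearly sharp when $d=1$.

Exponential accuracy has since been proved for Cartesian layers when the resolvent is polynomially bounded \cite{AGS}, and for Maxwell's equations outside a nontrapping obstacle \cite{OSWZ}. Neither paper identifies the optimal rate. With no scatterer, $d=3$ and a spherical truncation, Shi and Wu \cite{SW}, improving on \cite{LW}, bound the $L^2$ error by $Ck^{-2}e^{-2k\rho(R_1)}$ and give a single-mode example of this size. The quantity $\rho$, defined in \eqref{e:rates}, goes back to a Hankel-function estimate of Chen and Liu \cite[Lemma 2.2]{CL}. For general scatterers we know of no improvement of \eqref{e:GLS}.

This paper replaces both the exponent and the condition in \eqref{e:GLS} by the optimal ones for black-box scatterers. We describe the case of a plane wave and an impenetrable obstacle first.

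\subsection{The results for plane-wave scattering by an impenetrable obstacle}

Throughout, $d\geq2$, $B_s:=B(0,s)$, and $x=r\omega$ with $\omega\in\Sph$. Let $\Omega_-\Subset B_{R_1}$ be a Lipschitz open set with connected exterior, and let $u^I:=e^{ikx\cdot\xi}$ with $|\xi|=1$. Let $u^S$ be the outgoing Helmholtz solution outside $\Omega_-$ such that $u^S+u^I$ satisfies the homogeneous Dirichlet or Neumann condition. Write $P$ for the corresponding realisation of $-\Delta$ and $R_P(k)$ for its outgoing resolvent. For $J\subset\mathbb R$ unbounded above, put
\begin{equation}\label{e:N}
N(k):=\|1_{B_{R_1+1}}R_P(k)1_{B_{R_1+1}}\|,\qquad \Lambda(P,J):=\limsup_{k\to\infty,\ k\in J}\frac1k\log N(k),
\end{equation}
and $\Lambda(P):=\Lambda(P,\mathbb R)$. Smooth obstacles have $\Lambda(P)<\infty$ \cite{Bu}, and elliptic cavities have $\Lambda(P)>0$ \cite{BCGLL}.

A \emph{layer} consists of a radius $R_\tr>R_1$, a bounded open set $\Omega_\tr\supset B_{R_\tr}$, and a nondecreasing, locally Lipschitz function $f$ that vanishes on $[0,R_1]$. It is \emph{spherical} if $\Omega_\tr=B_{R_\tr}$. Set
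\[
z(r):=r+if(r),\qquad Z:=z(R_\tr),\qquad \Delta_f:=\frac1{z'z^{d-1}}\,\partial_r\frac{z^{d-1}}{z'}\partial_r+\frac1{z^2}\Delta_\omega ,
\]
where $\Delta_f$ is understood weakly. The PML approximation $v^S$ solves $(\Delta_f+k^2)v^S=0$ in $\Omega_\tr\setminus\overline{\Omega_-}$, vanishes on $\partial\Omega_\tr$, and satisfies the same condition on $\partial\Omega_-$ as $u^S$.

We call the layer \emph{$\delta$-admissible} if $\Im Z\geq\delta R_\tr$ and, unless the layer is spherical,
\begin{equation}\label{e:adm}
f'\text{ is locally Lipschitz},\qquad f'\geq\delta,\qquad \delta|zz''|\leq|z'|^2\qquad\text{on }[R_\tr,\infty).
\end{equation}
For $R_\tr\geq R_1+\e$ and $\e\leq\theta<\pi/2$, the scalings of \cite{GLS} are $\delta$-admissible with $\delta$ independent of $R_\tr$ and $\theta$. So is the scaling $(r-R_1)_+\tan\theta$, which is left open in \cite[Remark 1.8]{GLS}.

For $z\neq0$ in the closed first quadrant and $\tau\geq0$, define
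\[
\Psi(z,\tau):=\Im z-\int_0^\tau\arccosh\frac{|z+t|+|z-t|}{2|z|}\,dt,\qquad A(\tau):=\Psi(Z,\tau),\qquad S_r(\tau):=-\Psi(r,\tau).
\]
Thus $S_r(\tau)$ is zero for $\tau\leq r$ and equals $\tau\arccosh(\tau/r)-\sqrt{\tau^2-r^2}$ for $\tau\geq r$. For $0<r<|Z|$ and $\lambda\geq0$, our two rates are
\begin{equation}\label{e:rates}
\rho(r):=\Im Z\,\sqrt{1-\frac{r^2}{|Z|^2}},\qquad \mu(r,\lambda):=\min_{\tau\geq0}\Big[A(\tau)+\Big(S_r(\tau)-\frac\lambda2\Big)_+\Big].
\end{equation}

\begin{theorem}\label{t:plane}
Given $\Omega_-$, $R_1$ and $\delta>0$, there is $C>0$ with the following property. Let the layer be $\delta$-admissible, let $\lambda\geq0$, and write $\rho=\rho(R_1)$ and $\mu=\mu(R_1,\lambda)$. If
\begin{equation}\label{e:hyp}
k\geq C,\qquad N(k)\leq k^{-1}e^{k\lambda},\qquad k\mu\geq C,
\end{equation}
then for every direction $\xi$ the solution $v^S$ exists and is unique. Moreover, with $\|w\|_{H^1_k}:=\|w\|_{L^2}+k^{-1}\|\nabla w\|_{L^2}$,
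\begin{align*}
\frac{\|u^S-v^S\|_{H^1_k(B_{R_1}\setminus\Omega_-)}}{\|u^S+u^I\|_{L^2(B_{R_1}\setminus\Omega_-)}}&\leq Ce^{-k(\rho+\mu-\lambda/2)},\\
\|u^S-v^S\|_{H^1_k(B_{R_1}\setminus\Omega_-)}&\leq C(1+\lambda)^{\frac{d-1}2}e^{-k(2\mu-\lambda/2)}.
\end{align*}
\end{theorem}

The next lemma computes $\mu$ and compares the rates with \eqref{e:GLS}. Define the \emph{effective radius} $\Reff=\Reff(r,\lambda)\geq r$ by $2S_r(\Reff)=\lambda$. It does not depend on the layer.

\begin{lem}\label{l:rates}
Let $\Im Z>0$ and $0<r<|Z|$, and put $\tau_r:=r\big(1+\frac{r^2\sin^2(\arg Z)}{|Z|^2-r^2}\big)^{1/2}$.
\begin{enumerate}
\item The function $A+S_r$ decreases on $[0,\tau_r]$, increases on $[\tau_r,\infty)$, and grows linearly at infinity. It has the strict minimum $\rho(r)$.
\item The minimum defining $\mu(r,\lambda)$ is attained at $\max(\tau_r,\Reff)$. Hence $\mu(r,\lambda)$ equals $\rho(r)-\lambda/2$ if $\Reff\leq\tau_r$, and $A(\Reff)$ otherwise. It is continuous, and $\rho(r)-\lambda/2\leq\mu(r,\lambda)\leq\rho(r)$.
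\item If $|Z|>\Reff$, then $\mu(r,\lambda)\geq\rho(\Reff)\geq(1-\Reff^2/|Z|^2)\Im Z>0$.
\item For the scalings of \cite{GLS}, with $\Phi_\theta:=\inf_{t\geq0}|\Im(z'\sqrt{1-t/z^2})|$, one has $\rho(R_1)>\int_{R_1}^{R_\tr}\Phi_\theta\,dr$.
\end{enumerate}
\end{lem}

Along $J$ one can take $\lambda=\Lambda+o(1)$ with $\Lambda=\Lambda(P,J)$. By (2) and (4), Theorem \ref{t:plane} then strictly improves both the exponent and the condition in \eqref{e:GLS}. By (3), no lower bound on the scaling angle is needed once $R_\tr>\Reff(R_1,\Lambda)$. For large $|Z|$, trapping costs about $\Lambda/2$ in the exponent instead of $2\Lambda$.

\subsection{The results for black-box scattering, and their optimality}

Let $P$ be a black-box Hamiltonian on $\cH$ with domain $\cD$, equal to $-\Delta$ outside $B_{R_0}$, where $R_0<R_1$; see \S\ref{s:bb}. Define $N$ and $\Lambda$ by \eqref{e:N}, and write $\cH(B_s):=1_{B_s}\cH$. Fix a radial $\chi\in C_c^\infty(B_{R_1};[0,1])$ equal to one near $\overline{B_{R_0}}$. For $g\in\cH(B_{R_1})$ we compare $u=R_P(k)g$ with the solution $v$ of
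\begin{equation}\label{e:PML}
P(\chi v)-\Delta_f\big((1-\chi)v\big)-k^2v=g,\qquad \chi v\in\cD,\quad(1-\chi)v\in H_0^1(\Omega_\tr).
\end{equation}
Errors are measured in the norm
\[
\|w\|_*:=\|w\|_{\cH(B_{R_1})}+k^{-2}\|\chi w\|_{\cD}+k^{-2}\|(1-\chi)w\|_{H^2(B_{R_1})}.
\]
The exact and approximate total fields $u_\xi$, $v_\xi$ of a plane wave are obtained by taking $g=-[\Delta,\chi]u^I$ and adding $(1-\chi)u^I$ to $u$ and $v$. Put
\[
\Eres(k):=\sup_{\|g\|\leq1}\|u-v\|_*,\qquad \Epw(k):=\sup_{|\xi|=1}\|u_\xi-v_\xi\|_* .
\]

\begin{theorem}\label{t:main}
Let $R_0<R\leq R_1$ and $\delta>0$. There is $C>0$, independent of $P$, such that the following holds for every $\delta$-admissible layer and every $\lambda\geq0$. Suppose that \eqref{e:hyp} holds with $\mu=\mu(R,\lambda)$. Then \eqref{e:PML} is uniquely solvable and, with $\cA:=e^{k(\lambda/2-\mu)}+e^{-k\rho(R_1)}$,
\begin{gather*}
\Eres(k)\leq Ck^{-1}\cA^2,\qquad \Epw(k)\leq C(1+\lambda)^{\frac{d-1}2}\cA\,e^{-k\mu},\\
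\|u_\xi-v_\xi\|_*\leq C\cA\,e^{-k\rho(R)}\|u_\xi\|_{\cH(B_R)}.
\end{gather*}
\end{theorem}

Fix the layer, suppose that $\Lambda(P,J)\leq\Lambda$, and let $R\downarrow R_0$ and $\lambda\downarrow\Lambda$. If $\mu(R_0,\Lambda)>0$, it follows that \eqref{e:PML} is well posed for large $k\in J$, and that
\begin{equation}\label{e:exp}
\limsup_{k\to\infty,\ k\in J}\frac1k\log\Eres(k)\leq\max\big\{\Lambda-2\mu(R_0,\Lambda),\,-2\rho(R_1)\big\}.
\end{equation}
Both this exponent and the condition $\mu(R_0,\Lambda)>0$ are optimal, for all values of the parameters.

\begin{theorem}\label{t:sharp}
Fix $R_0<R_1$, a spherical layer with $\Im Z>0$, and $\Lambda\geq0$. There are a homogeneous penetrable ball $P$ of radius $R_0$ and a sequence $J=\{k_j\}$, with $k_j\to\infty$ and $\Lambda(P,J)\leq\Lambda$, such that:
\begin{enumerate}
\item if $\mu(R_0,\Lambda)>0$, then equality holds in \eqref{e:exp};
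\item if $\mu(R_0,\Lambda)\leq0$, then there are $Z_j\to Z$ such that, for every spherical layer with endpoint $Z_j$, the problem \eqref{e:PML} with $k=k_j$ and $g=0$ has a nonzero solution.
\end{enumerate}
In addition:
\begin{enumerate}
\setcounter{enumi}{2}
\item for every $\eta>0$ there is a Dirichlet ball $\Omega_-\Subset B_{R_1}$ for which both errors in Theorem \ref{t:plane} exceed $e^{-k(2\rho(R_1)+\eta)}$, for a sequence of frequencies $k\to\infty$ and suitable directions.
\end{enumerate}
\end{theorem}

The loss due to trapping occurs for every strongly trapping scatterer. Call $P$ \emph{real} if it commutes with complex conjugation, as it does for Dirichlet, Neumann and penetrable obstacles.

\begin{theorem}\label{t:every}
Let $P$ be real with $0<\Lambda:=\Lambda(P)<\infty$, and let $\Reff=\Reff(R_0,\Lambda)$. Fix $f$ and $R_\tr$ such that \eqref{e:adm} holds for some $\delta>0$, $\Im Z>0$, and $|Z|>\max(2\Reff,\Reff^2/\Lambda)$. Then, with suprema over bounded Lipschitz $\Omega_\tr\supset B_{R_\tr}$,
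\begin{align*}
\limsup_{k\to\infty}\frac1k\log\sup_{\Omega_\tr}\Eres(k)&=\Lambda-2\Im Z+\e_1,\\
\limsup_{k\to\infty}\frac1k\log\sup_{\Omega_\tr}\Epw(k)&=\frac\Lambda2-2\Im Z+\e_2,
\end{align*}
where $0\leq\e_1,\e_2\leq2\max(\Reff,R_1)^2/|Z|$.
\end{theorem}

One might hope that every fixed layer is exponentially accurate for every smooth obstacle, uniformly in $\Omega_\tr$ as in \cite{GLS}. Theorem \ref{t:every} disproves this: the worst absolute plane-wave error grows exponentially when $\Im Z<\Lambda/4$.

\begin{rem}[What is not proved]
When $\Lambda>0$, we do not show that our bound on the \emph{relative} plane-wave error is optimal. We also do not know whether the non-uniqueness in Theorem \ref{t:sharp}(2) can occur for an impenetrable obstacle.
\end{rem}

\subsection{Ideas of the proofs}

Between the scatterer and the truncation, a solution is a sum of outgoing and regular spherical waves. Separation of variables is a standard tool for radial layers \cite{CL,LW,SW}. Here both the scatterer and the truncation may mix the modes, and we estimate each of them as an operator between weighted spaces.

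The layer contributes the weight $e^{-kA(\tau)}$ at angular momentum $k\tau$, once in each direction. The scatterer contributes at most $1$, because the scattering matrix is unitary. It also contributes at most $e^{k(\lambda/2-S_R(\tau))}$ in each direction, because the wave must tunnel through the centrifugal barrier. The largest possible product of the two contributions is $e^{-k\mu}$, and the multiple reflections sum when this is small.

The gain of a square root of the resolvent norm is analogous to \cite{DV}. That trapping has no effect on resolvent estimates far from the scatterer is known from work of Burq and of Cardoso and Vodev \cite{CV}. Datchev and Jin \cite{DJ} found a threshold radius for this in radial examples, and $\Reff$ plays the same role here.

\subsection{Outline}
\S\ref{s:prelim} fixes notation. \S\ref{s:scat} estimates the scatterer and \S\ref{s:layer} the layer. The upper bounds are proved in \S\ref{s:upper}, and the lower bounds in \S\ref{s:balls} and \S\ref{s:every}. Appendix \ref{a:rates} proves Lemma \ref{l:rates}.

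\section{Black-box Hamiltonians and spherical waves}\label{s:prelim}

\subsection{The black-box framework}\label{s:bb}
As in \cite[\S4.1]{DZ}, $P$ is self-adjoint on $\cH=\cH_{R_0}\oplus L^2(\mathbb R^d\setminus B_{R_0})$. Elements of $\cD$ are $H^2$ outside $B_{R_0}$, where $P$ acts as $-\Delta$. Every $H^2$ function vanishing near $\overline{B_{R_0}}$ lies in $\cD$, and $1_{B_{R_0}}(P+i)^{-1}$ is compact. A \emph{complex conjugation} is an antiunitary involution $u\mapsto\bar u$ of $\cH$ that is the usual one on the second summand. For real $P$ we write $(g,u):=\langle g,\bar u\rangle$, and we use the same bilinear pairing on $\Sph$.

The resolvent $R_P(\zeta)=(P-\zeta^2)^{-1}:\cH_{\rm comp}\to\cD_{\rm loc}$ continues meromorphically from $\Im\zeta>0$ across $(0,\infty)$ \cite[Theorem 4.4]{DZ}. If $N(k)<\infty$, then $R_P(k)g$ is the only outgoing solution of $(P-k^2)u=g$, by Rellich's theorem \cite[Theorem 4.17]{DZ}. With $\Rfr$ the free resolvent,
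\begin{equation}\label{e:glue}
(1-\chi)R_P=\Rfr\big(1-\chi+[\Delta,\chi]R_P\big),\qquad R_P(1-\chi)=\big(1-\chi-R_P[\Delta,\chi]\big)\Rfr .
\end{equation}
These identities show that $\Lambda(P,J)$ does not depend on the cutoff in \eqref{e:N}, so it agrees with the quantity in \cite{GLS}. Changing $\chi$ affects neither \eqref{e:PML} nor the total fields, and it replaces $\|\cdot\|_*$ by an equivalent norm. We may therefore assume that $\operatorname{supp}\chi\subset B_R$.

\subsection{Spherical waves}
Let $a=\sum_{\ell\geq0}a_\ell$ and $b=\sum_{\ell\geq0}b_\ell$ be formal sums of spherical harmonics, with $\|\cdot\|$ the $L^2(\Sph)$ norm. We always write
\[
\nu:=\ell+\tfrac d2-1,\qquad\tau:=\nu/k,
\]
and let functions of $\nu$ or $\tau$ act as multipliers. With $H_\nu:=H^{(1)}_\nu$, define
\[
\cJ b:=\sum_\ell r^{1-\frac d2}J_\nu(kr)b_\ell(\omega),\qquad \cO a:=\sum_\ell r^{1-\frac d2}H_\nu(kr)a_\ell(\omega),\qquad D:=e^{-kA(\tau)}.
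\]
Let $\mathcal Z_\ell$ be the kernel of the projection onto degree $\ell$. The kernel of $\Rfr(k)$ and the plane wave have the classical expansions
\begin{gather}
\frac{i\pi}2\sum_\ell(rr')^{1-\frac d2}H_\nu(kr)J_\nu(kr')\mathcal Z_\ell(\omega,\omega')\qquad(r>r'),\label{e:kernel}\\
e^{ikx\cdot\xi}=\cJ h^\xi,\qquad h^\xi_\ell=(2\pi)^{\frac d2}k^{1-\frac d2}i^\ell\mathcal Z_\ell(\xi,\cdot).\label{e:pw}
\end{gather}
In particular $\|h_\ell^\xi\|^2\leq C(1+\tau)^{d-2}$ for $k\geq1$. Also, for $b\in L^2$, the wave $\cJ b$ is a superposition of plane waves of total mass at most $Ck^{d/2-1}\|b\|$.

We use the following known facts. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants.

\begin{lem}\label{l:bessel}
\textup{(a)} For all $\ell$ and all $k,r>0$,
\[
e^{kS_r(\tau)}|J_\nu(kr)|+e^{-kS_r(\tau)}|H_\nu(kr)|\leq C|\nu^2-k^2r^2|^{-1/4}.
\]

\textup{(b)} Let $\beta_0>0$ and $q:=(\nu^2-k^2z^2)^{1/2}$. As $k|z|\to\infty$, uniformly in $\ell$ and in $\beta_0\leq\arg z\leq\pi/2$, we have $|q|\asymp\nu+k|z|$ and
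\begin{gather*}
|J_\nu(kz)|\asymp|q|^{-1/2}e^{k\Psi(z,\tau)},\qquad|H_\nu(kz)|\asymp|q|^{-1/2}e^{-k\Psi(z,\tau)},\\
kzJ_\nu'(kz)/J_\nu(kz)=q(1+o(1)),\qquad kzH_\nu'(kz)/H_\nu(kz)=-q(1+o(1)).
\end{gather*}

\textup{(c)} Let $k\to\infty$ with $(r,\tau)$ in a compact subset of $\{r,\tau>0,\ r\neq\tau\}$. If $\tau>r$, then
\[
J_\nu(kr),\ J_\nu'(kr)\asymp k^{-1/2}e^{-kS_r(\tau)},\qquad -Y_\nu(kr),\ Y_\nu'(kr)\asymp k^{-1/2}e^{kS_r(\tau)}.
\]
If $\tau<r$, then $|J_\nu(kr)|+|J'_\nu(kr)|\asymp k^{-1/2}$. In this case consecutive zeros of $J_\nu$ near $kr$ are a distance $\asymp1$ apart, and the mean of $J_\nu^2$ between them is $\asymp k^{-1}$.
\end{lem}

Part (a) is a consequence of Olver's expansions \cite[\S10.20]{DLMF}. It is stated in this form in \cite[Lemma 3.3]{SW} for $\nu\geq1/2$, and for $\nu=0$ it is the bound $|H_0(t)|\leq Ct^{-1/2}$. Part (b) consists of the leading terms for $I_\nu(-ikz)$, $K_\nu(-ikz)$ and their derivatives, given in \cite[\S10.41(ii),(iii)]{DLMF} for large $\nu$ and in \cite[\S10.40]{DLMF} for bounded $\nu$. The exponent there is identified with $k\Psi$ by \eqref{e:Psi}. Part (c) follows from Debye's expansions \cite[\S10.19(ii)]{DLMF}.

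Since $S_r$ is nonincreasing in $r$ and $\int_0^s|\nu^2-k^2r^2|^{-1/2}r\,dr\leq2s/k$, part (a) gives
\begin{equation}\label{e:JO}
\|\cJ b\|_{L^2(B_s)}\leq C\sqrt{s/k}\,\|e^{-kS_s}b\|,\qquad\|\cO a\|_{L^2(B_{s'}\setminus B_s)}\leq C\sqrt{s'/k}\,\|e^{kS_s}a\|.
\end{equation}

\section{Estimates on the scatterer}\label{s:scat}

Assume that $k\geq1$ and $N(k)<\infty$. For $g\in\cH_{\rm comp}$, define $Fg$ by requiring that $R_Pg=\cO Fg$ for large $r$. If $\cJ b$ converges in $L^2(B_R)$, put
\[
Gb:=[\Delta,\chi]\cJ b,\qquad Eb:=(1-\chi)\cJ b-R_PGb,\qquad Tb:=-FGb .
\]
Thus $Eb$ is the total field of the incident wave $\cJ b$. In any ball where $\cJ b$ converges, it solves $(P-k^2)Eb=0$ and equals $\cJ b+\cO Tb$ for $r>R_0$. It suffices to prove the statements of this section for finite sums $b$, since they then extend by continuity.

By interior elliptic regularity and \eqref{e:JO},
\begin{equation}\label{e:G}
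\|Gb\|\leq Ck\|\cJ b\|_{L^2(B_R)}\leq Ck^{1/2}\|e^{-kS_R}b\|.
\end{equation}
Insert \eqref{e:kernel} into the first identity of \eqref{e:glue}, and into $(1-\chi)Eb-\cJ b=\Rfr[\Delta,\chi]Eb$. Since $[\Delta,\chi]^*=-[\Delta,\chi]$, we get
\begin{equation}\label{e:rep}
Fg=\tfrac{i\pi}2\big(\cJ^*(1-\chi)g-G^*R_Pg\big),\qquad Tb=-\tfrac{i\pi}2G^*Eb .
\end{equation}

The next lemma is the usual conservation of flux.

\begin{lem}\label{l:flux}
We have
\[
\|b+2Tb\|=\|b\|,\qquad\|Fg\|^2=\tfrac\pi2\Im\langle R_Pg,g\rangle,\qquad\langle g,Eb\rangle=-\tfrac{2i}\pi\langle Fg,b+2Tb\rangle .
\]
Hence $\|T\|\leq1$, and $F:\cH(B_{R_1+1})\to L^2$ and $E:L^2\to\cH(B_{R_1+1})$ have norm at most $CN(k)^{1/2}$. If $P$ is real, then also
\begin{equation}\label{e:recip}
(g,Eb)=-\tfrac{2i}\pi(Fg,b).
\end{equation}
\end{lem}

\begin{proof}
Let $u_j\in\cD_{\rm loc}$ solve $(P-k^2)u_j=g_j\in\cH_{\rm comp}$, with $u_j=\cO a_j+\cJ b_j$ for large $r$. Self-adjointness of $P$, Green's formula on a large sphere, and the Wronskian $J_\nu Y_\nu'-J_\nu'Y_\nu=2/(\pi t)$ give
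\[
\langle g_1,u_2\rangle-\langle u_1,g_2\rangle=-\tfrac{2i}\pi\big(2\langle a_1,a_2\rangle+\langle a_1,b_2\rangle+\langle b_1,a_2\rangle\big).
\]
The first three identities follow by taking each $u_j$ to be $Eb$ or $R_Pg$. For \eqref{e:recip}, take $u_1=R_Pg$ and $u_2=\overline{Eb}$. Since $\overline{H_\nu}=2J_\nu-H_\nu$ on $(0,\infty)$, we then have $2a_2+b_2=\bar b$.
\end{proof}

We now combine these bounds with tunnelling. Let $\lambda\geq0$, and put
\[
m:=e^{-k(S_R(\tau)-\lambda/2)_+},\qquad\mu=\mu(R,\lambda),\qquad\cA_s:=e^{k(\lambda/2-\mu)}+e^{-k\rho(s)}.
\]

\begin{lem}\label{l:scat}
Suppose that $N(k)\leq\Upsilon:=k^{-1}e^{k\lambda}$. Then
\begin{equation}\label{e:T}
\|m^{-1}Tb\|\leq C\|mb\|,\qquad\|DTb\|\leq Ce^{-k\mu}\|mb\|,\qquad\|DTD\|\leq Ce^{-2k\mu}.
\end{equation}
If $R\leq s\leq R_1+1$ and $s<|Z|$, then
\begin{equation}\label{e:EF}
\|ED\|_{L^2\to\cH(B_s)}+\|DF\|_{\cH(B_s)\to L^2}\leq Ck^{-1/2}\cA_s .
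\end{equation}
The constants are independent of $P$, $k$, $\lambda$ and $Z$.
\end{lem}

\begin{proof}
Let $\Pi$ project onto the modes with $m=1$, and let $\Pi':=I-\Pi$. On the range of $\Pi'$ we have $e^{-kS_R}=(k\Upsilon)^{-1/2}m$, so \eqref{e:G} gives
\begin{equation}\label{e:Ghigh}
\|G\Pi'm^{-1}\|=\|m^{-1}\Pi'G^*\|\leq C\Upsilon^{-1/2}.
\end{equation}
Estimate $E\Pi b$ by Lemma \ref{l:flux}. Estimate $E\Pi'b$ from its definition, using \eqref{e:JO} and \eqref{e:Ghigh}. This yields
\begin{equation}\label{e:E}
\|Eb\|_{\cH(B_s)}\leq C\Upsilon^{1/2}\|mb\|+Ck^{-1/2}\|e^{-kS_s}b\|.
\end{equation}
When $s=R$, the first term dominates the second. Hence \eqref{e:rep} and \eqref{e:Ghigh} give $\|m^{-1}\Pi'Tb\|\leq C\|mb\|$. For the remaining modes, Lemma \ref{l:flux} and \eqref{e:Ghigh} give
\[
\|m^{-1}\Pi Tb\|\leq\|T\Pi b\|+\|FG\Pi'b\|\leq C\|mb\| .
\]
This proves the first bound in \eqref{e:T}. By \eqref{e:rates} and Lemma \ref{l:rates}(1),
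\begin{equation}\label{e:weights}
mD\leq e^{-k\mu},\qquad e^{-kS_s}D\leq e^{-k\rho(s)}.
\end{equation}
The rest of \eqref{e:T} and the bound on $ED$ follow. Finally, let $g\in\cH(B_s)$ have norm one. Lemma \ref{l:flux} gives $\|D\Pi Fg\|\leq Ce^{-k\mu}\Upsilon^{1/2}$. By \eqref{e:rep}, \eqref{e:JO} and \eqref{e:Ghigh},
\[
\|D\Pi'Fg\|\leq Ck^{-1/2}e^{-k\rho(s)}+Ce^{-k\mu}\Upsilon^{-1/2}\Upsilon\leq Ck^{-1/2}\cA_s.\qedhere
\]
\end{proof}

\section{Estimates on the layer}\label{s:layer}

\subsection{The reflection operator}
Let $\cJ_fb$ and $\cO_fa$ be the series $\cJ b$ and $\cO a$ with $r$ replaced by $z(r)$. On each spherical harmonic, $(\Delta_f+k^2)v=0$ is a first-order system for $(v,\partial_rv/z')$ with locally bounded coefficients. By the chain rule, the terms of these two series form a basis of solutions. So every $H^1$ solution in the annulus $\mathbb A:=\{R_1<r<R_\tr\}$ has the form
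\begin{equation}\label{e:annulus}
v=\cO_fa+\cJ_fb .
\end{equation}

For fixed $k$ and $\nu\to\infty$, we have $J_\nu(kz)/J_\nu(kZ)\sim(z/Z)^\nu$ and $H_\nu(kz)/H_\nu(kR_1)\sim(R_1/z)^\nu$, uniformly on $\mathbb A$, and likewise for the derivatives. Moreover $(\log|z|)'$ lies between positive constants there. Hence, as for harmonic functions in an annulus, \eqref{e:annulus} belongs to $H^1(\mathbb A)$ exactly when $H_\nu(kR_1)a$ and $J_\nu(kZ)b$ belong to $H^{1/2}(\Sph)$. By Lemma \ref{l:bessel}(b), the first condition implies that $Da\in L^2$, and the second says that $D^{-1}b\in L^2$.

The following lemma rests on coercivity near the truncation boundary, as does \cite[Lemma 4.4]{GLS}. Radial phase multipliers like the one in its proof are used in \cite{Ha}.

\begin{lem}\label{l:layer}
There is $C=C(d,\delta)$ such that, for every $\delta$-admissible layer and $k|Z|\geq C$, there is an operator $K$ on $L^2(\Sph)$ with $\|K\|\leq C$ and the following property. An $H^1$ solution \eqref{e:annulus} extends to a solution in $\Omega_\tr\setminus\overline{B_{R_1}}$ that vanishes on $\partial\Omega_\tr$ if and only if $b=DKDa$. The extension is unique. For a spherical layer, $DKD$ is the multiplier
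\[
M_\ell:=-H_\nu(kZ)/J_\nu(kZ),\qquad\text{and}\qquad|M_\ell|\asymp e^{-2kA(\tau)}.
\]
\end{lem}

\begin{proof}
The spherical case is immediate from Lemma \ref{l:bessel}(b). Otherwise, let $V$ be the space of restrictions to $\{r>R_\tr\}$ of elements of $H_0^1(\Omega_\tr)$, extended by zero. Since $B_{R_\tr}\subset\Omega_\tr$, a function in $H^1(\mathbb R^d)$ lies in $H^1_0(\Omega_\tr)$ exactly when its restriction lies in $V$. In particular, $V$ is closed in $H^1(\{r>R_\tr\})$. Let $\gamma$ be the trace at $r=R_\tr$, and put
\[
p:=z'/z,\qquad\Xi:=\nu+k|Z|,\qquad\phi:=Z^{1-\frac d2}H_\nu(kZ)a .
\]
Let $q_J$ and $q_H$ be the values at $z=Z$ of $z\partial_z\log(z^{1-d/2}J_\nu(kz))$ and $z\partial_z\log(z^{1-d/2}H_\nu(kz))$. The bilinear form of the equation in $r>R_\tr$ is
\[
\mathfrak a(w,\varphi):=\iint z^{d-2}\big(p^{-1}\partial_rw\,\partial_r\varphi+p\,\nabla_\omega w\cdot\nabla_\omega\varphi-k^2z^2p\,w\varphi\big)\,dr\,d\omega .
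\]
Integration by parts in $\mathbb A$ shows that $w\in V$ is the required extension exactly when
\begin{gather}
Z^{1-\frac d2}J_\nu(kZ)b=\gamma w-\phi,\label{e:match}\\
\mathfrak a(w,\varphi)+Z^{d-2}\big(q_H\phi+q_J(\gamma w-\phi),\gamma\varphi\big)=0\qquad\text{for all }\varphi\in V.\nonumber
\end{gather}
Let $\alpha:=\arg z'$ and $\beta:=\arg z$. Both lie in $[\arctan\delta,\pi/2)$ for $r\geq R_\tr$. Put $\sigma:=e^{i(\pi/2-\max(\alpha,\beta))}$ and replace $\varphi$ by $\sigma z^{2-d}\bar\varphi$. The last equation becomes
\begin{equation}\label{e:var}
\mathfrak b(w,\varphi):=\mathfrak a(w,\sigma z^{2-d}\bar\varphi)+\sigma(R_\tr)\langle q_J\gamma w,\gamma\varphi\rangle=\sigma(R_\tr)\langle(q_J-q_H)\phi,\gamma\varphi\rangle .
\end{equation}
We claim that $\mathfrak b$ is bounded and coercive, with constants depending only on $d$ and $\delta$, for the norm
\[
\|w\|_V^2:=\iint\big(|p|^{-1}|\partial_rw|^2+|p||\nabla_\omega w|^2+k^2|z|^2|p||w|^2\big)\,dr\,d\omega+\|\Xi^{1/2}\gamma w\|^2 .
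\]

The numbers $p^{-1}$, $p$ and $-z^2p$ have arguments in $[\alpha+\beta-\pi,|\alpha-\beta|]$. At $r=R_\tr$ so does $q=(\nu^2-k^2Z^2)^{1/2}$, whose argument lies in $[\beta-\pi/2,0]$. After multiplication by $\sigma$, all these arguments have modulus at most $\pi/2-\min(\alpha,\beta)$. By Lemma \ref{l:bessel}(b), $q_J$ and $-q_H$ are $q(1+o(1))$, and $|q|\asymp\Xi$.

It remains to bound the term in which $\partial_r$ falls on $\sigma z^{2-d}$. We have $|\beta'|\leq|p|$, and $|\alpha'|\leq|p|/\delta$ by \eqref{e:adm}. This term is therefore at most
\[
C\iint|\partial_rw||\varphi|\,dr\,d\omega\leq\frac C{k|Z|}\|w\|_V\|\varphi\|_V ,
\]
and the claim follows for large $k|Z|$.

By the Lax--Milgram lemma, \eqref{e:var} has a unique solution whenever $Da\in L^2$, and $\|\Xi^{1/2}\gamma w\|\leq C\|\Xi^{1/2}\phi\|$. Now \eqref{e:match} determines $b$ linearly from $a$, and Lemma \ref{l:bessel}(b) gives $\|D^{-1}b\|\leq C\|Da\|$. We define $K$ to be the map $Da\mapsto D^{-1}b$.
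\end{proof}

\subsection{Reduction to an equation on the sphere}

\begin{prop}\label{p:reduce}
In the setting of Lemma \ref{l:layer}, let $N(k)<\infty$ and $g\in\cH(B_{R_1})$. The solutions $v$ of \eqref{e:PML} correspond bijectively to the solutions $y\in L^2(\Sph)$ of
\begin{equation}\label{e:y}
y=KDFg+KDTDy .
\end{equation}
Under this correspondence, $v=R_Pg+EDy$ in $B_{R_1}$.
\end{prop}

\begin{proof}
Write a solution $v$ as \eqref{e:annulus} in $\mathbb A$, and set $y:=D^{-1}b$. By Lemma \ref{l:layer}, $y=KDa$. By \eqref{e:JO} and \eqref{e:weights}, the unscaled series $\cJ b$ converges in $B_{|Z|}$. Since $v$ and $\partial_rv/z'$ are continuous at $r=R_1$ in each mode, $\cO a+\cJ b$ continues $v|_{B_{R_1}}$ to a solution $\tilde v$ of $(P-k^2)\tilde v=g$ in $B_{|Z|}$. The function $\tilde v-(1-\chi)\cJ b$ equals $\cO a$ for $r>R_1$, so it is the outgoing solution with source $g-Gb$. Hence $\tilde v=R_Pg+Eb$ and $a=Fg+Tb$, which gives \eqref{e:y}.

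Conversely, given $y$, put $b=Dy$ and $a=Fg+Tb$. Define $v$ to be $R_Pg+Eb$ in $B_{R_1}$, the series \eqref{e:annulus} in $\mathbb A$, and the extension of Lemma \ref{l:layer} beyond. This solves \eqref{e:PML}, and the two constructions are inverse to each other.
\end{proof}

\section{Proof of Theorems \ref{t:plane} and \ref{t:main} (the upper bounds)}\label{s:upper}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemmas \ref{l:scat} and \ref{l:layer}, $\|KDTD\|\leq Ce^{-2k\mu}$, which is at most $1/2$ when $k\mu$ is large. So \eqref{e:y} is uniquely solvable, and hence so is \eqref{e:PML}. Moreover,
\begin{equation}\label{e:neumann}
\|y\|\leq C\|DFg\|,\qquad\|y-KDFg\|\leq Ce^{-2k\mu}\|DFg\|.
\end{equation}
Take $s=R_1+1/k$. Since $|Z|^2\geq(1+\delta^2)R_1^2$, for large $k$ we have $s<|Z|$ and $\rho(s)\geq\rho(R_1)-C/k$. The function $EDy$ solves the homogeneous equation in $B_s$. Interior elliptic estimates at scale $1/k$ and \eqref{e:EF} therefore give
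\[
\|u-v\|_*\leq C\|EDy\|_{\cH(B_s)}\leq Ck^{-1/2}\cA\,\|DFg\| .
\]
A second use of \eqref{e:EF} proves the bound on $\Eres$.

For a plane wave, $g=-Gh^\xi$, $Fg=Th^\xi$ and $u_\xi=Eh^\xi$. By \eqref{e:rep}, \eqref{e:G} and \eqref{e:weights},
\[
\|DTh^\xi\|=\tfrac\pi2\|DG^*u_\xi\|\leq Ck^{1/2}e^{-k\rho(R)}\|u_\xi\|_{\cH(B_R)},
\]
which proves the relative bound. Since $S_R'\geq1$ on $[2R,\infty)$, we have $m\leq e^{-k(\tau-2R-\lambda/2)_+}$. Therefore
\[
\|mh^\xi\|^2\leq C\sum_\ell(1+\tau)^{d-2}m^2\leq Ck(1+\lambda)^{d-1},
\]
and the second bound in \eqref{e:T} gives the estimate on $\Epw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plane}]
Choose $R_0<R_1$ with $\Omega_-\Subset B_{R_0}$, and apply Theorem \ref{t:main} with $R=R_1$. Since $\mu\leq\rho$, we have $\cA\leq2e^{k(\lambda/2-\mu)}$. The error $w=u^S-v^S$ equals $u_\xi-v_\xi$. Finally $\|w\|_{H^1_k}\leq C\|w\|_*$, by the identity $\|\nabla(\chi w)\|^2=\langle P\chi w,\chi w\rangle$ and by interpolation for $(1-\chi)w$.
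\end{proof}

\begin{rem}[The prefactor]
For a fixed admissible layer and $\Lambda(P,J)=0$, the proof gives $\Eres(k)\leq Ck^{-2}e^{-2k\rho(R_1)}$ for large $k\in J$. This is the bound obtained in \cite{SW} without a scatterer. To see it, choose $R<R_1$, and $\lambda>0$ so small that $\mu-\lambda/2>\rho(R_1)$. The term $k^{-1/2}e^{-k\rho(s)}$ in \eqref{e:EF} arises only as a bound for $\cJ D:L^2\to L^2(B_s)$. For $\tau$ near $\tau_{R_1}>R_1$ we have $\partial_rS_r(\tau)\leq-c$ on $r\leq s$, so the radial integral behind \eqref{e:JO} gains a factor $1/k$. The other modes are exponentially smaller, by Lemma \ref{l:rates}(1).
\end{rem}

\section{Proof of Theorem \ref{t:sharp} (balls attain the bounds)}\label{s:balls}

We start with a lower bound that holds for any scatterer. If the degree $\ell$ satisfies $\tau=\tau_{R_1}+O(1/k)$, then
\begin{equation}\label{e:Elow}
\|Eb\|_{\cH(B_{R_1})}\geq ck^{-2}e^{-kS_{R_1}(\tau)}\|b_\ell\|.
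\end{equation}
Indeed, let $U(r)$ be the degree-$\ell$ part of $r^{d/2-1}Eb$. For $r>R_0$, the Wronskian identity gives $r\big(U\partial_rH_\nu(kr)-H_\nu(kr)\partial_rU\big)=\frac{2i}\pi b_\ell$. Average this against a bump function on $(R_1-1/k,R_1)$, move the derivative off $U$, and use Lemma \ref{l:bessel}(c).

\begin{proof}[Proof of parts (1) and (2)]
We have $\mu(R_0,0)=\rho(R_0)>0$. In case (2) we may therefore decrease $\Lambda$ until $\mu(R_0,\Lambda)=0$. Put $\tau_*:=\max(\tau_{R_0},\Reff(R_0,\Lambda))>R_0$ and $S:=S_{R_0}(\tau_*)$. By Lemma \ref{l:rates}(2),
\[
S\geq\Lambda/2,\qquad\mu_0:=\mu(R_0,\Lambda)=A(\tau_*)+S-\Lambda/2 .
\]
Fix $n>\tau_*/R_0$. Let $P$ be $-n^{-2}\Delta$ in $B_{R_0}$ and $-\Delta$ outside, with domain $H^2(\mathbb R^d)$ and with the measure $n^2dx$ in $B_{R_0}$. We use its whispering-gallery modes; see \cite{MS} for background.

\emph{Step 1: a resonant mode.} Let $\ell$ be large, $k=\nu/\tau_*+O(1)$, and $t=kR_0$. Up to the factor $r^{1-d/2}$, the regular solution of degree $\ell$ is $J_\nu(nkr)$ inside the ball and $c_JJ_\nu(kr)+c_YY_\nu(kr)$ outside, where
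\begin{align*}
c_J&=\tfrac{\pi t}2\big(J_\nu(nt)Y_\nu'(t)-nJ_\nu'(nt)Y_\nu(t)\big),\\
c_Y&=\tfrac{\pi t}2\big(nJ_\nu'(nt)J_\nu(t)-J_\nu(nt)J_\nu'(t)\big).
\end{align*}
Dividing this solution by $c_J+ic_Y$ gives the total field. So $T$ acts in degree $\ell$ as the number $T_\ell=-ic_Y/(c_J+ic_Y)$. By Lemma \ref{l:bessel}(c) and Bessel's equation,
\[
|\partial_kc_J|\leq Ce^{kS},\qquad|\partial_kc_Y|\leq Ce^{-kS}.
\]
The function $c_J$ has opposite signs at consecutive zeros of $J_\nu(nt)$. It therefore vanishes at some $k=\kappa=\nu/\tau_*+O(1)$. There the vector $(J_\nu(nt),nJ_\nu'(nt))$ equals $c_Y(Y_\nu(t),Y_\nu'(t))$, so $|c_Y|\asymp e^{-kS}$.

On the interval $I_\ell:=\{|k-\kappa|\leq\kappa^{-1}e^{-\kappa\Lambda}\}$ we deduce that $|c_Y|\asymp e^{-kS}$ and $|c_J+ic_Y|\leq Ce^{k(S-\Lambda)}$. Let $E_\ell$ denote $\|Eb\|_{\cH(B_{R_1})}$ for a unit vector $b$ of degree $\ell$. Then
\begin{equation}\label{e:wgm}
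|T_\ell|\geq ce^{k(\Lambda-2S)},\qquad E_\ell\geq ck^{-1/2}e^{k(\Lambda-S)}\qquad(k\in I_\ell).
\end{equation}

\emph{Step 2: choice of frequencies.} In the spirit of \cite{LSW}, we discard the frequencies at which the resolvent is too large. We use the following weak-type estimate \cite[Lemma 3.1]{AENSS}: if $P$ is self-adjoint and $Q$ is Hilbert--Schmidt, then
\[
\big|\{\varsigma\in\mathbb R:\|Q(P-\varsigma-i0)^{-1}Q^*\|_{\rm HS}>s\}\big|\leq Cs^{-1}\|Q\|_{\rm HS}^2\qquad(s>0),
\]
with $C$ absolute. Take $Q=1_{B_{R_1+1}}1_{[0,4\kappa^2]}(P)$. Nash's bound $\|e^{-P/\kappa^2}\|_{L^2\to L^\infty}\leq C\kappa^{d/2}$ gives $\|Q\|^2_{\rm HS}\leq C\kappa^d$. For $k\in I_\ell$, the spectrum above $4\kappa^2$ contributes $O(1)$ to $N(k)$. The set $\{k^2:k\in I_\ell\}$ has measure $4e^{-\kappa\Lambda}$. Hence some $k_\ell\in I_\ell$ has $N(k_\ell)\leq C\kappa^de^{\kappa\Lambda}$, and $J:=\{k_\ell\}$ satisfies $\Lambda(P,J)\leq\Lambda$.

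From now on $k=k_\ell$. Apply \eqref{e:T} with $R\downarrow R_0$ and $\lambda\downarrow\Lambda$. Together with \eqref{e:wgm}, this gives
\begin{equation}\label{e:TM}
ce^{-2k\mu_0}\leq|T_\ell M_\ell|\leq\sup_j|T_jM_j|\leq e^{-2k\mu_0+o(k)}.
\end{equation}

\emph{Step 3: the case $\mu_0>0$.} By Proposition \ref{p:reduce}, a source $g$ of degree $j$ produces the error $M_j(1-T_jM_j)^{-1}EFg$. By \eqref{e:recip}, $F$ has norm $\frac\pi2E_j$ on such sources. So \eqref{e:TM} gives $\Eres\geq cE_j^2|M_j|$ for every $j$.

For $j=\ell$, this is at least $ck^{-1}e^{k(\Lambda-2\mu_0)}$ by \eqref{e:wgm}. For $j=k\tau_{R_1}+O(1)$, it is at least $ck^{-4}e^{-2k\rho(R_1)}$ by \eqref{e:Elow}. This proves (1).

\emph{Step 4: the case $\mu_0=0$.} On a small disc about $Z$, define the holomorphic functions
\[
h_\ell(z):=k^{-1}\log\big(-T_\ell H_\nu(kz)/J_\nu(kz)\big),
\]
choosing the branch with $|\Im h_\ell(Z)|\leq\pi/k$. By \eqref{e:TM}, $h_\ell(Z)\to0$. By Lemma \ref{l:bessel}(b), $h_\ell'(z)\to-2(\tau_*^2-z^2)^{1/2}/z$ uniformly. So $h_\ell$ converges to a nonconstant function that vanishes at $Z$. By Hurwitz's theorem, $h_\ell$ has a zero $Z_\ell\to Z$.

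For a spherical layer with endpoint $Z_\ell$ we have $T_\ell M_\ell=1$. Every $y$ of degree $\ell$ then solves \eqref{e:y} with $g=0$, which proves (2).
\end{proof}

\begin{proof}[Proof of part (3)]
Write $\rho=\rho(R_1)$, and assume without loss of generality that $\eta<\rho$. Choose $x_0\neq0$ and $\e>0$ such that
\[
\Omega_-:=B(x_0,\e)\Subset B_{R_1},\qquad S_{|x_0|}(\tau_{R_1})\leq S_{R_1}(\tau_{R_1})+\eta/2 .
\]
Then $N(k)\leq C/k$ \cite{Mo}. So the total fields $u_\xi$ are bounded in $L^2(B_{R_1})$, and we can take $R=R_1$, $\lambda=O(1/k)$ and $\mu=\rho+O(1/k)$.

Let $\mathcal G$ be the outgoing fundamental solution with pole $x_0$, and put
\[
h_\ell:=|x_0|^{1-\frac d2}J_\nu(k|x_0|)\mathcal Z_\ell(x_0/|x_0|,\cdot).
\]
By \eqref{e:kernel}, $\cJ h=\frac2\pi\Im\mathcal G$, and $\cJ h-\cO h=\frac{2i}\pi\Re\mathcal G$ for $r>|x_0|$. Also $\|h\|^2=(\cJ h)(x_0)=Ck^{d-2}$. Let $k$ run through the zeros of $Y_{d/2-1}(k\e)$. Then $\Re\mathcal G$ vanishes on $\partial\Omega_-$, and so $Th=-h$.

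The error for the incident wave $\cJ h$ is $EDy$, where $\|y+KDh\|\leq k^Ce^{-3k\rho}$ by \eqref{e:neumann} and \eqref{e:T}. Here $K$ is a multiplier of modulus $\asymp1$. For $\tau=\tau_{R_1}+O(1/k)$, Lemma \ref{l:bessel}(c) therefore gives $\|y_\ell\|\geq k^{-C}e^{-k(\rho+\eta/2)}$. By \eqref{e:Elow},
\[
\|EDy\|_{\cH(B_{R_1})}\geq k^{-C}e^{-k(2\rho+\eta/2)}.
\]
Since $\cJ h$ is a superposition of plane waves of total mass at most $k^C$, some plane wave satisfies a lower bound of the same form.
\end{proof}

\section{Proof of Theorem \ref{t:every} (lower bounds for every scatterer)}\label{s:every}

The upper bounds on $\e_1$ and $\e_2$ follow from Theorem \ref{t:main} and Lemma \ref{l:rates}(3). For the lower bounds, fix a small $\e>0$ and put $\lambda=\Lambda+\e$, $R=R_0+\e$ and $\mu=\mu(R,\lambda)$. By Lemma \ref{l:rates}(3) and the hypothesis on $|Z|$,
\begin{equation}\label{e:margin}
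2\mu>\Im Z,\qquad\mu+\Lambda>\Im Z,
\end{equation}
with margins independent of $\e$. Below, multiplicative constants may depend on $\e$, but the constant in a factor $e^{C\e k}$ does not.

We will find a frequency and a point of the sphere $r=R_\tr$ at which a trapped wave and a scattered wave are both large. A small bump in the truncation boundary at that point then couples the two waves.

\emph{Step 1: the resolvent near the real axis.} The resolvent identity and \eqref{e:glue} give Vodev's identity \cite{Vo}:
\begin{multline*}
R_P(\zeta)-R_P(k)=(\zeta^2-k^2)R_P(\zeta)\chi(2-\chi)R_P(k)\\
+\big(1-\chi-R_P(\zeta)[\Delta,\chi]\big)\big(\Rfr(\zeta)-\Rfr(k)\big)\big(1-\chi+[\Delta,\chi]R_P(k)\big).
\end{multline*}
The cutoff free resolvent and its derivative are polynomially bounded from $H^{-1}$ to $H^1$ for $|\zeta-k|\leq1$. Hence, away from poles,
\[
|N(\zeta)-N(k)|\leq k^C|\zeta-k|\,(1+N(\zeta))(1+N(k)).
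\]
It follows that, for large $k$, the cutoff resolvent is holomorphic and
\begin{equation}\label{e:disc}
1+N(\zeta)\asymp1+N(k)\qquad\text{in the disc }|\zeta-k|\leq e^{-k(\Lambda+2\e)}.
\end{equation}

\emph{Step 2: a large total field.} We claim that the norm of $F$ on $\cH(B_{R_1+1})$ satisfies $\|F\|^2\geq e^{k(\Lambda-\e)}$ for arbitrarily large $k$. Suppose not, and let $g\in\cH(B_{R_1+1})$ be a unit vector. By Stone's formula and Lemma \ref{l:flux}, its spectral measure has density at most $Ce^{k(\Lambda-\e)}$ on $[k^2-1,k^2+1]$. Taking $\zeta^2=k^2+ie^{-k(\Lambda+1)}$, we obtain
\[
|\langle R_P(\zeta)g,g\rangle|\leq1+Cke^{k(\Lambda-\e)}.
\]
By polarisation and \eqref{e:disc}, $N(k)\leq Cke^{k(\Lambda-\e)}$ for all large $k$. This contradicts the definition of $\Lambda$.

By \eqref{e:recip}, there are therefore arbitrarily large frequencies $k=k_0$, and finite sums $b$ with $\|b\|=1$, for which $u:=Eb$ satisfies $\|u\|^2_{\cH(B_{R_1+1})}\geq ce^{k(\Lambda-\e)}$.

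\emph{Step 3: the scattered wave varies quickly with $k$.} We use a form of the Eisenbud--Wigner time-delay identity. Let $X:=r\partial_r+d/2-1$, and let $\psi\geq0$ be a compactly supported cutoff equal to one near $\overline{B_{R_0}}$. For large $r$, the function $\partial_ku-k^{-1}(1-\psi)Xu$ equals $\cO(\partial_kT)b$. Applying $P-k^2$ to this function, we find that
\[
(\partial_kT)b=Fg_\psi,\qquad g_\psi:=2k\psi u-k^{-1}[\Delta,\psi]Xu .
\]
First take $\psi\in C_c^\infty(B_{s+2})$ equal to one on $B_{s+1}$, where $s=\max(R_1,\Reff(R,\lambda))$. By \eqref{e:Seff}, $e^{kS_s}\leq m^{-1}$. So \eqref{e:JO} and \eqref{e:T} give $\|u\|_{L^2(B_{s+3}\setminus B_s)}\leq Ck^{-1/2}$. By Lemma \ref{l:flux} and elliptic regularity,
\[
\tfrac2\pi\|(\partial_kT)b\|\geq|\langle g_\psi,u\rangle|\geq2k\|u\|^2_{\cH(B_{R_1+1})}-C .
\]
Now take $\psi=\chi$. This gives a source $g:=g_\chi\in\cH(B_R)$ such that, at $k=k_0$,
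\begin{equation}\label{e:g}
Fg=(\partial_kT)b,\qquad\|Fg\|\geq e^{k(\Lambda-\e)},\qquad\|g\|\leq Ck^{1/2}e^{k\lambda/2}.
\end{equation}

\emph{Step 4: a point where both waves are large.} Keep $g$ and $b$ fixed, and define functions of $(\zeta,\omega)$ by
\[
\Theta_1:=J_\nu(\zeta Z)^{-1}F(\zeta)g,\qquad\Theta_2:=J_\nu(\zeta Z)^{-1}T(\zeta)b .
\]
In the disc \eqref{e:disc} about $k_0$, and for $r\leq R_1$,
\[
|J_\nu(\zeta r)/J_\nu(\zeta Z)|\leq e^{Ck}(R_1/|Z|)^\nu .
\]
For the numerator, this uses $|J_\nu(w)|\leq|w/2|^\nu e^{|\Im w|}/\Gamma(\nu+1)$ \cite[10.14.4]{DLMF}. For the denominator, it uses the product over the zeros $j_{\nu,n}\geq n$ \cite[\S10.21(iii)]{DLMF}, whose $n$th factor has modulus at least $\exp(-C\min(1,k^2/n^2))$.

By \eqref{e:glue} and \eqref{e:kernel}, the $\Theta_j$ are thus holomorphic in this disc. Their $\omega$-derivatives of order $n$ are bounded by $C_ne^{Ck}$, with $C$ independent of $n$.

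Since $A\leq\Im Z$, Lemma \ref{l:bessel}(b) and \eqref{e:g} give a point $\omega_0$ with
\[
|\Theta_1(k_0,\omega_0)|\geq ce^{k(\Lambda-\Im Z-\e)}.
\]
At $k_0$, we have $\partial_\zeta\Theta_2-\Theta_1=\big(\partial_\zeta J_\nu(\zeta Z)^{-1}\big)Tb$. By Lemma \ref{l:bessel}(b), \eqref{e:T} and Lemma \ref{l:rates}(1), this is bounded pointwise by $C\sum_\ell(k+\nu)^CmD\leq k^Ce^{-k\mu}$. By \eqref{e:margin}, $|\partial_\zeta\Theta_2(k_0,\omega_0)|$ therefore satisfies the same lower bound as $|\Theta_1(k_0,\omega_0)|$.

Consider the real region
\[
|\zeta-k_0|\leq e^{-k_0(\Lambda+3\e)},\qquad|\omega-\omega_0|\leq e^{-k_0\e},
\]
and rescale it to unit size in local coordinates. By Cauchy's estimates, the rescaled derivatives of order $n$ are $O(e^{Ck-n\e k})$. Hence each $\Theta_j$ agrees in $C^1$, up to $O(e^{-k(\Im Z+1)})$, with a polynomial whose degree is bounded independently of $k$.

On polynomials of bounded degree all norms are equivalent. By compactness, the supremum of a product of two of them is also comparable to the product of their suprema. So there is a point $(k,\omega_1)$, in the concentric region of half the size, at which each $|\Theta_j|$ is comparable to its rescaled $C^1$ norm. At this frequency $k$, which we now fix,
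\begin{gather}
|\Theta_1(\omega_1)|\geq ce^{k(\Lambda-\Im Z-\e)},\qquad|\Theta_2(\omega_1)|\geq ce^{-k(\Im Z+4\e)},\label{e:big}\\
\Theta_j(\omega)=\Theta_j(\omega_1)\big(1+O(e^{-\e k})\big)\qquad\text{for }|\omega-\omega_1|\leq Ce^{-2\e k}.\label{e:const}
\end{gather}

\emph{Step 5: the bump.} Let $\Omega_0:=B_{R_\tr}$ and $\Omega_1:=\Omega_0\cup B(R_\tr\omega_1,e^{-2\e k})$. Both are Lipschitz. Let $K_0$ and $K_1$ be their reflection operators. Let $V$ be the space in the proof of Lemma \ref{l:layer} for $\Omega_1$, and let $\cB:V\to V'$ be the operator of the form $\mathfrak b$.

Put $a_1=Fg$ and $a_2=Tb$. The Wronskian identity reads $(q_H-q_J)J_\nu(kZ)H_\nu(kZ)=2i/\pi$. So \eqref{e:match} and \eqref{e:var} give
\begin{equation}\label{e:diff}
\big|(Da_1,(K_1-K_0)Da_j)\big|=\tfrac2\pi\big|(\Theta_1,\gamma\cB^{-1}\gamma^*\Theta_j)\big|,\qquad j=1,2 .
\end{equation}

Let $\mathfrak c:=\|\gamma^*1\|_{V'}$. Since $\mathfrak b$ is bounded and coercive, $|(1,\gamma\cB^{-1}\gamma^*1)|\geq c\,\mathfrak c^2$. We have $c\|\cdot\|_{H^1}\leq\|\cdot\|_V\leq Ck\|\cdot\|_{H^1}$, so testing with a bump function shows that $\mathfrak c\geq e^{-C\e k}$. Traces of elements of $V$ are supported in the cap in \eqref{e:const}. If $|\Theta|\leq1$ on that cap and $\varphi\in V$, then $|\varphi|\in V$ and
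\[
|\langle\Theta,\gamma\varphi\rangle|\leq\langle1,\gamma|\varphi|\rangle\leq Ck\,\mathfrak c\,\|\varphi\|_V .
\]
By \eqref{e:const}, replacing $\Theta_1$ and $\Theta_j$ in \eqref{e:diff} by their values at $\omega_1$ therefore causes a relative error $O(k^2e^{-\e k})$. Hence, for one of $K=K_0$ and $K=K_1$,
\[
|(Da_1,KDa_j)|\geq e^{-C\e k}|\Theta_1(\omega_1)\Theta_j(\omega_1)| .
\]

For that truncation, let $w_j$ be the PML error for the source $g$ if $j=1$, and for the incident wave $\cJ b$ if $j=2$. By \eqref{e:recip} and \eqref{e:neumann},
\[
\tfrac\pi2|(g,w_j)|\geq|(Da_1,KDa_j)|-Ce^{-2k\mu}\|Da_1\|\|Da_j\| .
\]
Lemma \ref{l:scat} with $s=R$ gives $\|Da_1\|\leq Ce^{k(\lambda-\mu)}$ and $\|Da_2\|\leq Ce^{-k\mu}$. By \eqref{e:margin} and \eqref{e:big}, the last term is negligible when $\e$ is small. Thus
\[
|(g,w_1)|\geq e^{k(2\Lambda-2\Im Z-C\e)},\qquad|(g,w_2)|\geq e^{k(\Lambda-2\Im Z-C\e)}.
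\]
On the other hand, $|(g,w_1)|\leq\|g\|^2\Eres$, and $|(g,w_2)|\leq k^C\|g\|\Epw$ by superposition of plane waves. The bound on $\|g\|$ in \eqref{e:g} now shows that $\e_1,\e_2\geq-C\e$. Since $\e$ is arbitrary, the theorem follows. \qed

\appendix
\section{Properties of $\rho$ and $\mu$}\label{a:rates}

\begin{proof}[Proof of Lemma \ref{l:rates}]
For $z$ in the open first quadrant and $\tau>0$, write $\tau/z=\cos\vartheta$, where $\vartheta=\varphi+is$ with $0<\varphi<\pi/2$ and $s>0$. Then $2\cosh s=|\tau/z+1|+|\tau/z-1|$. The expression $z\sin\vartheta-\tau\vartheta$ is stationary in $\vartheta$. Its $\tau$-derivative is therefore $-\vartheta$, and its $z$-derivative is $\sin\vartheta=\sqrt{1-\tau^2/z^2}$, which lies in the first quadrant. Since the expression tends to $z$ as $\tau\to0$,
\begin{equation}\label{e:Psi}
\Psi(z,\tau)=\Im(z\sin\vartheta-\tau\vartheta)=\Im\Big(\sqrt{z^2-\tau^2}-\tau\arccos\frac\tau z\Big).
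\end{equation}

(1) The inequality $A+S_r\geq\rho(r)$ and its equality case are also in \cite[Lemma 3.1 and Remark 3.2]{SW}. For $0<\tau\leq r$ we have $(A+S_r)'<0$. For $\tau\geq r$, this derivative has the sign of
\[
\frac2r-\Big|\frac1Z+\frac1\tau\Big|-\Big|\frac1Z-\frac1\tau\Big| ,
\]
which is strictly increasing in $\tau$. The derivative tends to $\log(|Z|/r)>0$ at infinity. So there is a single critical point, at which $\tau=r\cosh s$.

Let $\beta=\arg Z$. Eliminating $\varphi$ from $\tau/Z=\cos\vartheta$ gives $\sinh s=r\sin\beta\,(|Z|^2-r^2)^{-1/2}$, that is, $\tau=\tau_r$. At this point
\[
\Im(Z\sin\vartheta)=\tau\Im\tan\vartheta=\frac{\tau\sinh s\cosh s}{|\cos\vartheta|^2}=\frac{|Z|^2}r\sinh s,\qquad S_r(\tau)=\tau s-r\sinh s .
\]
The minimum is therefore $r^{-1}(|Z|^2-r^2)\sinh s=\rho(r)$.

(2) The function being minimised equals the decreasing function $A$ on $[0,\Reff]$, and equals $A+S_r-\lambda/2$ on $[\Reff,\infty)$. So (1) locates the minimum, and continuity follows. The two bounds come from $S_r-\lambda/2\leq(S_r-\lambda/2)_+\leq S_r$.

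(3) Comparing $\tau$-derivatives shows that
\begin{equation}\label{e:Seff}
(S_r-\lambda/2)_+\geq S_{\Reff}.
\end{equation}
Now apply (1) with $r$ replaced by $\Reff$.

(4) With $\tau=\tau_{R_1}$, part (1) gives
\[
\rho(R_1)=\Psi(Z,\tau)-\Psi(R_1,\tau)=\int_{R_1}^{R_\tr}\Im\Big(z'\sqrt{1-\tau^2/z^2}\Big)\,dr .
\]
The integrand is nonnegative, and so it is at least $\Phi_\theta$. As $r\downarrow R_1$ it tends to $(\tau^2/R_1^2-1)^{1/2}>0$, whereas $\Phi_\theta\leq f'\to0$. The inequality is therefore strict.
\end{proof}

\end{document}
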